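# Fluctuation Thermometry for Quantum Simulation at Any Correlation Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum simulator needs a thermometer that does not depend on solving the simulated model. Existing fluctuation-dissipation thermometers use the local density approximation, and need either a thermal spread of atom number or a short correlation length. We remove these conditions by adding a known random checkerboard potential, of amplitude $\sigma$, to the gas. For short-range lattice gases with bounded occupation, we prove that a ratio of two image averages gives the temperature $T$ with an error exponentially small in the cell size. The decay length is bounded in terms of $T$ and the intersite couplings alone. This holds in any trap, in any phase, at fixed atom number and for every $\sigma$. For a compressible gas with summable correlations and a weak pattern, $3Q$ images of $V$ sites give a relative error of order $T/(\sigma\sqrt{VQ})$. We prove that this order is optimal.

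---

Cold atoms in optical lattices are used to measure the thermodynamics of models that cannot be solved. The temperature must then be found without solving the model. Zhou and Ho [1] proposed to obtain it from

$$T\,\frac{\partial\langle n_x\rangle}{\partial\mu}=\langle n_x\hat N\rangle-\langle n_x\rangle\langle\hat N\rangle ,\tag{1}$$

where $n_x$ is the occupation of site $x$ and $\hat N$ is the total atom number. The left side is read from the density profile in a calibrated trap, using the local density approximation (LDA). The right side requires the grand canonical ensemble, and vanishes if $\hat N$ is fixed.

Ma, Pollet and Troyer [2] found that this scheme needs about $10^4$ images for 5% accuracy in a Bose–Hubbard gas. They reduced this to a few tens by keeping only the correlations inside a window. Windowed thermometry is now used in experiments [3,4]. However, it compares a truncated correlation sum with the full compressibility, so the omitted tail is a systematic error. The window must exceed the correlation length, which is unknown and diverges at a critical point. LDA is still required.

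Other approaches leave this gap open. Measuring the compressibility with a potential step [5] introduces a finite-difference error. The method of Ref. [6] works in small windows, but needs a calculated correlation function. Hamiltonian learning [7] comes with rigorous guarantees, but needs measurements other than density.

In this paper, we apply the same window to the fluctuation and to the response. Thermal correlations then cancel between the two, however long their range. What remains is the quantum covariance. Malpetti and Roscilde [8] observed that it decays exponentially even when ordinary correlations do not, and Kuwahara and Saito [9] proved this. Number conservation turns that decay into an exponentially small error for any window that is flat at short distance. (Flat-top windows are a known device in spectral estimation [10].) We measure the windowed response exactly, at finite amplitude, with a random potential, an idea borrowed from spin-glass theory [11]. The new results are the thermometer built from these ingredients, its error bounds, and its optimality.

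**A1. The proposal:** We set $k_B=\hbar=1$ and $\beta=1/T$. The gas occupies a box of $V$ sites in $\mathbb Z^d$, with distances measured in the maximum norm. We make two assumptions.

The first is that each site holds at most $\nu$ atoms, of any species, and that

$$H_0=\sum_x h_x+\sum_Z h_Z,\qquad \sum_{Z\ni x}|Z|\,\|h_Z\|\le J\quad\text{for all }x.\tag{2}$$

Each $h_Z$ acts on a set $Z$ of diameter one, and any finite range reduces to this case by grouping sites. All terms conserve $\hat N$ and are even in fermion operators. The on-site terms $h_x$ are otherwise arbitrary. They contain the trap, the contact interaction and any disorder. None of these terms need be known.

Divide the box into $K$ cubic cells of side $\ell$ and volume $\Omega=V/K$. Let $N_j$ be the atom number in cell $j$. A known pattern $g=(g_1,\dots,g_K)$ changes the Hamiltonian to $H_g=H_0-\sum_jg_jN_j$. The second assumption is equilibrium in the presence of the pattern:

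$$\rho_g\propto z(\hat N)\,e^{-\beta H_g}.\tag{3}$$

Here $z\ge0$ is any fixed function, so the canonical and grand canonical ensembles are both included.

A *window* is a symmetric $K\times K$ matrix $W$ with $|W_{jk}|\le1$ and at most $w$ nonzero entries per row. We require $W_{jk}=1$ whenever cells $j$ and $k$ coincide or touch, corners included. The simplest window vanishes elsewhere and has $w=3^d$.

One round of the experiment goes as follows. Draw two patterns $g$ and $g'$ with independent Gaussian entries of mean zero and variance $\sigma^2$. Image two fresh samples in the pattern $g$ and one in $g'$. From the three vectors of cell counts, form

$$F=\tfrac12(\mathbf N^{(1)}-\mathbf N^{(2)})^{\mathsf T}W(\mathbf N^{(1)}-\mathbf N^{(2)}),\qquad R=\sigma^{-2}\,g^{\mathsf T}W(\mathbf N^{(1)}-\mathbf N^{(3)}).\tag{4}$$

After $Q$ independent rounds, the temperature estimate is the ratio of sample means,

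$$\hat T=\overline F/\overline R .\tag{5}$$

Write $\mathbb E$ for the average over patterns and images, and put $\mathcal F=\mathbb EF$ and $\mathcal R=\mathbb ER$.

**Theorem 1.** *Let $\xi=1+eJ/(\pi T)$. For every $\ell\ge\xi$, every $\sigma>0$ and every window,*

$$|\mathcal F-T\mathcal R|\le V\eta,\qquad \eta=\nu^2w\,\Omega\,e^{-\ell/\xi}.\tag{6}$$

The bound does not involve the correlation length, the trap, the on-site interaction or the ensemble. It holds at critical points and at phase coexistence.

**A2. Locality of the quantum correction:** We prove Theorem 1 in three steps.

*The response is measured exactly.* In the state $\rho_g$, let $m_j=\langle N_j\rangle$, $S_{jk}=\mathrm{Cov}(N_j,N_k)$ and $\chi_{jk}=\partial m_j/\partial g_k$. The first two images are independent at fixed $g$, so $\mathcal F=\mathbb E\,\mathrm{tr}\,WS$. The third image is independent of $g$ and drops out of $\mathcal R$. Gaussian integration by parts gives $\mathbb E[g_km_j]=\sigma^2\,\mathbb E\chi_{jk}$, and therefore

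$$\mathcal F-T\mathcal R=\mathbb E\,\mathrm{tr}\,W(S-T\chi).\tag{7}$$

No expansion in $\sigma$ has been made.

*The remainder is a commutator.* Fix $g$. Choose joint eigenstates $a$ of $H_g$ and $\hat N$, with energies $E_a$ and weights $p_a$. For Hermitian $A,B$ that conserve $\hat N$, put $\delta A=A-\langle A\rangle$ and $\omega=E_b-E_a$, and define the Duhamel product

$$(A;B)=\sum_{ab}\frac{p_a-p_b}{\beta\omega}\,\delta A_{ab}\,\delta B_{ba}.$$

The fraction is read as $p_a$ when $\omega=0$. Differentiating Eq. (3) gives $\partial\langle A\rangle/\partial g_k=\beta(A;N_k)$.

Only states of equal atom number are connected in this sum, so $p_b=p_ae^{-\beta\omega}$ for every $z$. The quantum covariance $q(A,B)=\frac12\langle\{\delta A,\delta B\}\rangle-(A;B)$ is thus

$$q(A,B)=\sum_{ab}(p_a-p_b)\Big[\frac12\coth\frac{\beta\omega}2-\frac1{\beta\omega}\Big]A_{ab}B_{ba}.\tag{8}$$

The bracket has the sign of $\omega$, which gives

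$$0\le(A;A)\le\mathrm{Var}\,A .\tag{9}$$

By the partial fraction expansion of $\coth$, the bracket equals

$$2T\sum_{r\ge1}\frac{\omega}{\omega^2+(2\pi rT)^2}=\int_0^\infty k(t)\sin\omega t\,dt,\qquad k(t)=\frac{2T}{e^{2\pi Tt}-1}.$$

With $A(t)=e^{iH_gt}Ae^{-iH_gt}$, it follows that

$$q(A,B)=\frac i2\int_0^\infty k(t)\,\big\langle[A(t)-A(-t),B]\big\rangle\,dt.\tag{10}$$

For a site $x$ in cell $j$, define $U_x=\sum_kW_{jk}N_k$. Then

$$\mathrm{tr}\,W(S-T\chi)=\sum_xq(n_x,U_x).\tag{11}$$

*Conservation removes the short distances.* Let $c(t)=\|[n_x(t),U_x]\|$. Since $\|n_y-\nu/2\|\le\nu/2$, we always have

$$c(t)\le\tfrac12\nu^2w\Omega .\tag{12}$$

Also $[n_x(t),\hat N]=0$, so $U_x$ may be replaced by $U_x-\hat N$ in $c(t)$. In this operator the coefficient of $n_y$ vanishes for $|y-x|\le\ell$, and has modulus at most 2 elsewhere.

We now use the Lieb–Robinson recursion [12], whose use at nonzero temperature goes back to Hastings [13]. Let $C_Z(t)$ be the supremum of $\|[A(t),n_y]\|$ over even operators $A$ on $Z$ of unit norm. Then, for $t\ge0$,

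$$C_Z(t)\le\nu\,\mathbf 1_{y\in Z}+2\sum_{Z'\cap Z\neq\emptyset}\|h_{Z'}\|\int_0^tC_{Z'}(s)\,ds,$$

and likewise for negative times. On-site terms, including the pattern, do not appear, because they preserve supports in the interaction picture.

Iterate this inequality starting from $Z=\{x\}$. The term of order $r$ is a sum over chains of $r$ overlapping sets, and such chains reach no farther than distance $r$. By Eq. (2), their total weight, summed over the endpoint $y$, is at most $J^r$. Hence, with $v=2eJ$,

$$c(t)\le2\sum_{|y-x|>\ell}\|[n_x(t),n_y]\|\le\nu^2\sum_{r>\ell}\frac{(2J|t|)^r}{r!}\le\nu^2e^{-\ell}\big(e^{v|t|}-1\big).\tag{13}$$

Split the integral (10) at $t_0=\ell/(v+2\pi T)$, for which $\ell-vt_0=2\pi Tt_0=\ell/\xi$.

Below $t_0$, use Eq. (13) with $k(t)\le1/(\pi t)$ and $e^{vt}-1\le vte^{vt}$. This part is at most $\nu^2e^{-\ell/\xi}/\pi$.

Above $t_0$, use Eq. (12) with

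$$\int_{t_0}^\infty k(t)\,dt=-\frac1\pi\ln\big(1-e^{-\ell/\xi}\big)\le\frac{1.6}{\pi}\,e^{-\ell/\xi},$$

which holds for $\ell\ge\xi$. Adding the two parts,

$$|q(n_x,U_x)|\le\frac{\nu^2}{\pi}(1+0.8\,w\Omega)\,e^{-\ell/\xi}\le\eta .\tag{14}$$

Equations (7), (11) and (14) prove the theorem. ∎

Equation (14) is a local form of Eq. (1), which is the case $U_x=\hat N$. Because it holds site by site, keeping only some rows of $W$ gives a thermometer for one region of the cloud. The proof also allows the cells to be columns of width $\ell$, with $\Omega$ the number of sites in a column. Column-integrated images therefore suffice in three dimensions.

**A3. The number of images:** The signal per site is $f=\mathcal F/V$, which is itself measured. By Eq. (6), it is $T$ times the windowed compressibility, up to $\eta$. As in Ref. [1], part of the gas must be compressible.

Two further numbers describe the noise. Let $\gamma_2(g)$ be the largest eigenvalue of the matrix $\mathrm{Cov}(n_x,n_y)$. Let $V\gamma_4(g)$ be the sum of the absolute values of all fourth cumulants of the $n_x$. Define

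$$\gamma_2=\big[\mathbb E\,\gamma_2(g)^4\big]^{1/4},\qquad\gamma_4=\big[\mathbb E\,\gamma_4(g)^2\big]^{1/2}.$$

Both stay bounded as $V$ grows if the density correlations are uniformly summable.

**Theorem 2.** *In the setting of Theorem 1, let $f\ne0$, $0<p<1$, and*

$$s^2=\frac{\mathrm{Var}F+T^2\,\mathrm{Var}R}{V^2},\qquad\varepsilon=\frac{\eta+s\sqrt{2/(pQ)}}{|f|}.\tag{15}$$

*If $\varepsilon<1$, then $|\hat T/T-1|\le\varepsilon/(1-\varepsilon)$ with probability at least $1-p$. In every phase,*

$$s^2\le\tfrac14w^2\nu^4\Omega^2+w\nu^2T^2/\sigma^2 .\tag{16}$$

*If $\lambda\equiv\beta^2\sigma^2\Omega\gamma_2\le1$, then also*

$$s^2\le\frac1V\Big(16\,w\gamma_2\frac{T^2}{\sigma^2}+2\gamma_4\Big).\tag{17}$$

*Proof.* By Markov's inequality, with probability at least $1-p$,

$$|\overline F-\mathcal F|+T|\overline R-\mathcal R|\le Vs\sqrt{2/(pQ)}.$$

Theorem 1 then gives $|\overline F-T\overline R|\le\varepsilon|\mathcal F|$ and $|T\overline R|\ge(1-\varepsilon)|\mathcal F|$. Dividing these gives the first claim.

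Cell counts lie in $[0,\nu\Omega]$, so $|F|\le\frac12Vw\nu^2\Omega$ and $|R|\le\sigma^{-2}|Wg|\sqrt K\nu\Omega$. The Hilbert–Schmidt norm of the window obeys $\|W\|_2^2\le Kw$, so $\mathbb E|Wg|^2\le\sigma^2Kw$. These bounds give Eq. (16).

For Eq. (17), we use the Gaussian Poincaré inequality $\mathrm{Var}\,\phi(g)\le\sigma^2\,\mathbb E|\nabla\phi|^2$ [14]. We also use the Gaussian moment bound $\mathbb E|Wg|^4\le3(\sigma^2Kw)^2$. The operator norms satisfy $\|S\|\le\Omega\gamma_2(g)$ and, by Eq. (9), $\|\chi\|\le\beta\|S\|$.

*Variance of $F$.* At fixed $g$, put $X=\delta\mathbf N^{\mathsf T}W\delta\mathbf N$, and let $\kappa$ denote the fourth cumulants of the cell counts. Expanding in cumulants,

$$\mathrm{Var}(X|g)=2\,\mathrm{tr}(WS)^2+\sum W_{ij}W_{kl}\kappa_{ijkl}\le VY(g),\qquad Y(g)=2w\Omega\gamma_2(g)^2+\gamma_4(g).$$

The conditional variance of $F$ is the same expression with $\kappa$ halved, so it obeys the same bound.

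The conditional mean of $F$ is $\langle X\rangle$. Its derivative with respect to $g_k$ is $\beta(X;N_k)$, because the explicit $g$-dependence of $X$ contributes a term proportional to $\langle\delta\mathbf N\rangle=0$. The Cauchy–Schwarz inequality and Eq. (9) give

$$\sum_k(X;N_k)^2=\max_{|u|=1}(X;u\cdot\mathbf N)^2\le\|S\|\,\mathrm{Var}(X|g).$$

By the Poincaré and Hölder inequalities,

$$\mathrm{Var}F\le V\,\mathbb E\big[(1+\beta^2\sigma^2\Omega\gamma_2(g))\,Y(g)\big]\le V(1+\lambda)(2w\Omega\gamma_2^2+\gamma_4).$$

For $\lambda\le1$ this is at most $V(4w\gamma_2T^2/\sigma^2+2\gamma_4)$.

*Variance of $R$.* Primes denote quantities evaluated at $g'$. The variance at fixed patterns is $\sigma^{-4}(Wg)^{\mathsf T}(S+S')Wg$. Its mean is at most $(\sqrt3+1)w\gamma_2V/\sigma^2$.

The conditional mean is $\phi=\sigma^{-2}g^{\mathsf T}W(m-m')$, and

$$\sigma^2\nabla_g\phi=W(m-m')+\chi Wg,\qquad\sigma^2\nabla_{g'}\phi=-\chi'Wg .$$

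Let $b=\lambda w\gamma_2V$. The Poincaré inequality, applied to each component of $Wm$, gives

$$\mathbb E|W(m-m')|^2\le2\sigma^2\,\mathbb E\|W\chi\|_2^2\le2b.$$

The norm bounds give $\mathbb E|\chi Wg|^2\le\sqrt3\,b$ and $\mathbb E|\chi'Wg|^2\le b$. Hence $\mathrm{Var}\,\phi\le(4+2\sqrt3+1)b/\sigma^2$.

For $\lambda\le1$, the two contributions add up to $\mathrm{Var}R\le12w\gamma_2V/\sigma^2$. Together with the bound on $\mathrm{Var}F$, this is Eq. (17). ∎

We draw two consequences, keeping $d$, $w$, $\nu$, $J/T$ and $1/|f|$ bounded and assuming that the cells fit in the sample.

First, take $\sigma/T$ fixed and $\ell$ of order $\xi\ln(1/\varepsilon)$. By Eq. (16), $O(\varepsilon^{-2}\ln^{2d}(1/\varepsilon))$ images give accuracy $\varepsilon$. This needs no assumption on the decay of correlations.

Second, suppose that $\gamma_2$ and $\gamma_4$ are also bounded. Take $\ell=\lceil\xi\ln(VQ)\rceil$, so that $\eta\le\nu^2w\ell^d/(VQ)$. For a small enough constant $c_0$ and all $\sigma\le c_0T\ell^{-d/2}$, Eq. (17) gives

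$$\frac{|\hat T-T|}{T}=O\Big(\frac{T}{\sigma\sqrt{VQ}}\Big)\tag{18}$$

at any fixed confidence, whenever the right side is small. At the largest allowed $\sigma$, just three images give an error $O(\sqrt{\ln^dV/V})$, with a pattern whose amplitude tends to zero as $V$ grows.

To illustrate these conditions, take the example of Ref. [1], a grand canonical ideal Fermi gas, here with one species and any trap. With $G_{xy}=\langle c_x^\dagger c_y\rangle$, Wick's theorem gives

$$\mathrm{Cov}(n_x,n_y)=G_{xx}\delta_{xy}-|G_{xy}|^2.$$

Since $0\le G\le1$, the absolute row sums are at most $2G_{xx}(1-G_{xx})$. Thus $\gamma_2(g)\le1/2$.

Each fourth cumulant is a sum of six loops of propagators, so $\gamma_4(g)\le6(1+\max_x\sum_y|G_{xy}|)^3$. This is bounded, because at $T>0$ the kernel $G$ decays exponentially, uniformly in the potential [15].

Finally, the off-diagonal covariances are nonpositive, so the simplest window has $f\ge\mathbb E\,\mathrm{Var}(\hat N|g)/V$. Equation (18) therefore applies whenever this gas has an extensive compressibility.

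**A4. Optimality:** Consider any protocol that uses $M$ samples and does not know the energy scale of $H_0$, trap included. For each sample it applies a potential $-\sum_xu_xn_x$ with $\mathbb E\sum_xu_x^2\le V\sigma^2$. It may choose $u$ from earlier outcomes, and may make any quantum measurement on the sample. Let $\bar\gamma$ be the supremum, over all potentials $u$, of the largest eigenvalue of $\mathrm{Cov}(n_x,n_y)$ for the gas $(H_0,T)$.

**Theorem 3.** *Let $0<\varepsilon<1/3$. Suppose the protocol has relative error at most $\varepsilon$ with probability at least $3/4$, both for $(H_0,T)$ and for the gas with $H_0$ and $T$ divided by $1+3\varepsilon$. Then*

$$\varepsilon\ge\frac{T}{3\sigma\sqrt{\bar\gamma VM}} .\tag{19}$$

*Proof.* We use the standard two-point argument [16]. The two states are proportional to $z(\hat N)\exp(-\beta H_0+\tau\,u\cdot n)$, with $\tau=\beta$ and $\tau=(1+3\varepsilon)\beta$. Let $\psi(\tau)$ be the logarithm of the trace of this operator. By Eq. (9), $\psi''\le\bar\gamma|u|^2$.

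The relative entropy of the two states is the first-order Taylor remainder of $\psi$, so it is at most $\frac12(3\varepsilon\beta)^2\bar\gamma|u|^2$. By monotonicity under measurement and the chain rule, the two distributions of the complete record have relative entropy

$$D\le\tfrac12(3\varepsilon\beta)^2\,\bar\gamma\,\sigma^2VM.$$

For $\varepsilon<1/3$, the two intervals of acceptable estimates are disjoint. The distributions must then differ by at least $1/2$ in total variation. Pinsker's inequality gives $D\ge1/2$, which is Eq. (19). ∎

The ideal Fermi gas above has $\bar\gamma\le1/2$, and both it and its rescaled copy meet the conditions for Eq. (18). For weak patterns, Eq. (18) is therefore optimal over this class of gases, up to a constant factor. Adaptive potentials and measurements other than density cannot improve its order.

**A5. Unbounded occupation and long-range interactions:** Soft-core bosons and dipolar gases lie outside Eq. (2). For them we obtain a weaker, algebraic bound. Let $H_0$ consist of nearest-neighbor hopping of modulus at most $t_h$, plus arbitrary terms that commute with every $n_x$. Fix the atom number at $N$.

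In both the pattern and Eq. (4), replace $N_j$ by

$$A_j=\sum_x\varphi_j(x)\,n_x,\qquad\varphi_j(x)=\prod_{i=1}^d\cos\frac{\pi(x_i-\ell j_i)}{2\ell},\qquad j\in\mathbb Z^d,$$

with $\varphi_j=0$ for $|x-\ell j|>\ell$. Take $W$ to be the identity. Then, for every $\ell$ and $\sigma$,

$$0\le\mathcal F-T\mathcal R\le\frac{\pi^2d}{24}\,\frac{t_hN}{T\ell^2}.\tag{20}$$

To prove this, note that Eq. (7) still holds and now reads $\mathcal F-T\mathcal R=\mathbb E\sum_jq(A_j,A_j)$. The bracket in Eq. (8) lies between $0$ and $\beta\omega/12$. This gives the known inequality [17]

$$0\le q(A,A)\le\frac{\beta}{12}\langle[A,[H_g,A]]\rangle.$$

Only hopping contributes to the double commutator. A bond $xy$ contributes at most $t_h[\varphi_j(x)-\varphi_j(y)]^2\langle n_x+n_y\rangle$. For every bond,

$$\sum_j[\varphi_j(x)-\varphi_j(y)]^2=4\sin^2\frac{\pi}{4\ell}\le\frac{\pi^2}{4\ell^2}.$$

The sum of $\langle n_x+n_y\rangle$ over bonds is at most $2dN$, and Eq. (20) follows.

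**A6. Fluctuations in $N$ and $T$:** Suppose a technical parameter $\theta$, such as the atom number or trap position, varies independently between samples and independently of the pattern. Theorem 1 holds at each $\theta$. By the law of total covariance, $\mathcal F$ gains the single extra term $\mathbb E\sum_{jk}W_{jk}\mathrm{Cov}_\theta(m_j,m_k)$.

Our windows may have negative entries on cells that do not touch. If these are chosen to make every row sum vanish, the extra term becomes

$$-\tfrac12\,\mathbb E\sum_{jk}W_{jk}\,\mathrm{Var}_\theta(m_j-m_k).$$

A drift that shifts nearby cells equally then cancels.

In an isolated gas, the pattern can also change the temperature. Model this by a canonical state whose inverse temperature $\beta(g)\le\beta_{\max}$ is a smooth function fixed by constant entropy. That condition gives $\partial\beta/\partial g_k=\beta\,\mathrm{Cov}(N_k,H_g)/\mathrm{Var}H_g$, and hence

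$$\frac{\partial m_j}{\partial g_k}=\beta\big[(N_j;N_k)-a_ja_k\big],\qquad a_j=\frac{\mathrm{Cov}(N_j,H_g)}{\sqrt{\mathrm{Var}H_g}}.$$

Cauchy–Schwarz gives $|a|^2\le\|S\|$, and $\|W\|\le w$. Repeating Section A2, with $\xi$ and $\eta$ evaluated at $\beta_{\max}$, we find

$$\big|\mathcal R-\mathbb E[\beta(g)\,\mathrm{tr}\,WS]\big|\le\beta_{\max}V\Big(\eta+\frac{w\gamma_2}{K}\Big).\tag{21}$$

So $\mathcal R/\mathcal F$ measures the average of $\beta(g)$ weighted by $\mathrm{tr}\,WS$. The added error is of order $1/K$ when $\gamma_2$ is bounded.

**B. Photon shot noise:** As in Ref. [1], let the imaging add noise that is independent of the atoms. We take it to be independent of the pattern and between images as well, but allow any spatial covariance $\Sigma$. Its mean cancels in Eq. (4), and

$$\mathcal F^{ex}=\mathcal F+\mathrm{tr}\,W\Sigma,\qquad\mathcal R^{ex}=\mathcal R .$$

The offset is the mean of $F$ on images without atoms, and can be subtracted.

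If instead each atom is detected independently with probability $\vartheta$, binomial statistics give

$$\mathcal F^{ex}=\vartheta^2\mathcal F+\vartheta(1-\vartheta)\,\mathbb E\langle\hat N\rangle,\qquad\mathcal R^{ex}=\vartheta\mathcal R.$$

These relations can be inverted for known $\vartheta$. Neither effect adds a systematic error once calibrated.

**Conclusion:** Fluctuation thermometry does not need LDA, a calibrated trap, a grand canonical ensemble or a window larger than the correlation length. With a random pattern, its systematic error falls exponentially on a scale of order $1+J/T$ in every phase. For weak patterns and summable correlations, its statistical error has the optimal order.

The method does need a calibrated pattern, equilibrium in that pattern, and true atom counts rather than parities. The constants in Eq. (6) are worst-case values. For the square-lattice Hubbard model, $J=16t_h$ gives $\xi\approx1+14t_h/T$, so Eq. (20) is the more useful guarantee at present system sizes. All results here are analytical, and the size of the error in specific models remains to be tested.

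**References**

[1] Q. Zhou and T.-L. Ho, Phys. Rev. Lett. **106**, 225301 (2011); arXiv:0908.3015.

[2] P. N. Ma, L. Pollet and M. Troyer, Phys. Rev. A **82**, 033627 (2010).

[3] T. Hartke, B. Oreg, N. Jia and M. Zwierlein, Phys. Rev. Lett. **125**, 113601 (2020).

[4] G. Pasqualetti *et al.*, arXiv:2305.18967; C. Daix *et al.*, arXiv:2504.01885.

[5] L. H. Kendrick *et al.*, arXiv:2509.18075.

[6] M. Dixmerias *et al.*, arXiv:2502.05132.

[7] A. Anshu, S. Arunachalam, T. Kuwahara and M. Soleimanifar, Nat. Phys. **17**, 931 (2021); T.-H. Yang, arXiv:2611.01520.

[8] D. Malpetti and T. Roscilde, Phys. Rev. Lett. **117**, 130401 (2016).

[9] T. Kuwahara and K. Saito, Phys. Rev. X **12**, 021022 (2022).

[10] D. N. Politis and J. P. Romano, J. Time Ser. Anal. **16**, 67 (1995).

[11] A. Barrat, Phys. Rev. E **57**, 3629 (1998); S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).

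[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). For arbitrary on-site terms, see B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009). For fermions, see B. Nachtergaele, R. Sims and A. Young, arXiv:1705.08553.

[13] M. B. Hastings, Phys. Rev. Lett. **93**, 126402 (2004).

[14] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Ch. 3.

[15] M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

[16] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.

[17] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
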